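\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\pre}{{\upharpoonright}}
\newcommand{\df}{\emph}

\begin{document}

\title{A universal pair of betting strategies\\ that read and compare bits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Petrovi\'c constructed two computable sequence-set betting strategies that between them win on every non-Martin-L\"of random sequence. His strategies ask questions about arbitrary clopen sets, and Liu and Meng have shown that questions about single bits are not enough. We show that questions about two bits are enough. There is a universal pair in which one strategy is an ordinary non-monotonic strategy, and the other may in addition ask, without wagering, whether two bits are equal. Both run in polynomial time, and their \(t\)-th questions concern only the first \(t+2\) and \(t+1\) bits, respectively. Neither bound can be lowered: a universal family with lookaheads \(\ell_1,\dots,\ell_k\) exists if and only if \(\sum_j(1-2^{-\ell_j})>1\). We also obtain a computable isometry \(H\) such that \(\alpha\) is Martin-L\"of random if and only if \(\alpha\) and \(H(\alpha)\) are both Kolmogorov-Loveland stochastic.
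\end{abstract}

\section{Introduction}

The idea that no gambling system can exploit a random sequence was formalized by von Mises \cite{Mises} with selection rules, and by Ville \cite{Ville} with martingales. The definition of randomness that became standard, due to Martin-L\"of \cite{MartinLof}, uses enumerable tests instead. Computable martingales \cite{Schnorr}, which bet on the bits in order, do not detect every sequence that fails such a test. How much more freedom does a computable gambler need in order to detect them all? We call a family of strategies \df{universal} if on every non-Martin-L\"of random sequence one of its members wins unbounded capital.

Muchnik, Semenov and Uspensky \cite{Muchnik} let the gambler choose which bit to read next. Whether these non-monotonic, or Kolmogorov-Loveland (KL), strategies form a universal family was open for a long time, see \cite{Merkle,OpenSets}. Liu and Meng \cite{LiuMeng} have recently proved that they do not.

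The known positive results give the gambler much more. If she may bet at fair odds on any clopen set, a single strategy is universal \cite{MMS}; see also \cite{Rute}. In the sequence-set game of Petrovi\'c \cite{Pair,Half}, each question must cut the set of remaining sequences into two clopen halves of equal measure. He showed that one strategy is then never universal, but that a universal pair exists. His theorem places no bound on how many bits a question involves, or on how far out they lie. More recently \cite{Encoding} he showed that two KL strategies suffice if they play against an encoding of the sequence, in which the \(n\)-th bit is moved to a position of order \(2^n\) determined by the preceding bits.

We show that the gap between the negative and the positive results is closed by one kind of question: \emph{are these two bits equal?} Theorem~\ref{thm:pair} gives a universal pair of sequence-set strategies in which the first is a KL strategy, and the second differs from a KL strategy only by asking such questions, with nothing at stake. Both run in polynomial time, and both are almost monotonic: the first looks two bits ahead, and the second one bit.

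The number of strategies is optimal by \cite{Pair}, and the number of bits in a question is optimal by \cite{LiuMeng}. The lookaheads are optimal by Theorem~\ref{thm:lookahead}, which determines all the lookaheads that a finite universal family can have.

The same construction characterizes Martin-L\"of randomness by frequencies, in the manner of von Mises. Theorem~\ref{thm:stochastic} gives a computable isometry \(H\) such that \(\alpha\) is Martin-L\"of random exactly when no computable non-monotonic selection rule finds a biased subsequence in \(\alpha\) or in \(H(\alpha)\). Together with \cite{LiuMeng}, this shows that \(H\) maps some KL random sequence to one that is not even KL stochastic. A different failure of invariance of KL randomness, under a change of base, is due to Kjos-Hanssen \cite{Kjos}.

The play is divided into rounds. In a round, each strategy learns the sequence up to a list of two or four candidates. When the test enumerates a sequence, the strategies find out which of their candidates is the true one, and bet as they do so. What one candidate gains the others lose, and those others may be enumerated later. We arrange the lists so that they form an expander. The losses can then always be passed on to sequences that have not been enumerated yet, so that on every enumerated sequence the strategies together make a profit.

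Several ingredients have earlier sources. Two partitions that protect each other are the basis of \cite{Pair}. Rounds in which a strategy skips a bit and returns to it later appear in \cite{Encoding}. Making a profit everywhere by passing debts along an expanding graph is the Ponzi scheme of Block and Weinberger \cite{Block}. Maintaining Hall's condition while requests arrive one at a time goes back to Feldman, Friedman and Pippenger \cite{FFP}. The expanders are those of Margulis \cite{Margulis} and of Gabber and Galil \cite{GG}. Our proofs do not depend on \cite{LiuMeng}.

\section{Definitions and main theorems}

Let \(\Omega\) be the set of infinite binary sequences \(\alpha=\alpha_1\alpha_2\dots\), and \(\lambda\) the uniform measure. We write \(\alpha\pre n\) for the prefix of length \(n\), \([\rho]\) for the set of sequences extending a string \(\rho\), and \(\oplus\) for addition modulo 2. A set or a function is \df{of level} \(n\) if it depends only on the first \(n\) bits. We identify sets of level \(n\) with subsets of \(\{0,1\}^n\).

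\begin{definition}[Sequence-set betting strategy]
A \df{sequence-set betting strategy} assigns to every string \(\tau\) of answers a clopen set \(A_\tau\) and a \df{mass} \(\mu(A_\tau)\ge0\). The empty string gets the set \(\Omega\) and mass 1, and for all \(\tau\)
\[
 A_\tau=A_{\tau0}\sqcup A_{\tau1},\qquad
 \lambda(A_\tau)=2^{-|\tau|},\qquad
 \mu(A_\tau)=\mu(A_{\tau0})+\mu(A_{\tau1}).
\]
We call \(A_\tau\) a \df{cell} of \df{time} \(|\tau|\). Its \df{capital} is \(\mu(A_\tau)/\lambda(A_\tau)\). The strategy \df{wins} on \(\alpha\) if the capitals of the cells containing \(\alpha\) are unbounded. It is \df{computable} if \(A_\tau\) and \(\mu(A_\tau)\) are computable from \(\tau\).
\end{definition}

\begin{definition}[Universality]
A \df{Martin-L\"of test} is a uniformly enumerable sequence of open sets \(U_i\) with \(\lambda(U_i)\le2^{-i}\). A sequence is \df{Martin-L\"of random} if it lies outside \(\bigcap_iU_i\) for every test. A family of strategies is \df{universal} if on every other sequence some member of the family wins.
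\end{definition}

We fix a test \((U_i)\) whose intersection contains all non-Martin-L\"of random sequences \cite{MartinLof}.

\begin{definition}[Comparing strategy]
A \df{comparing strategy} is a sequence-set betting strategy that splits each cell in one of two ways. A \df{reading} splits it by the value of one bit \(\alpha_n\), and divides the mass arbitrarily. A \df{comparison} splits it by the value of \(\alpha_n\oplus\alpha_m\), and divides the mass equally. A \df{KL strategy} makes only readings. A comparing strategy runs in \df{polynomial time} if its masses are rational, and the positions and masses are computed in time polynomial in \(|\tau|\).
\end{definition}

\begin{definition}[Lookahead]
A sequence-set betting strategy \df{has lookahead} \(\ell\in\bbN=\{0,1,\dots\}\) if, for all \(t\), its cells of time \(t\) are of level \(t+\ell\). Every strategy has lookahead \(\infty\).
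\end{definition}

Thus a lookahead is an upper bound, and the strategies with lookahead 0 are the usual martingales.

\begin{definition}[KL randomness and stochasticity]
A sequence is \df{KL random} if no computable KL strategy wins on it. A \df{selection rule} reads distinct bits in an adaptively chosen order, and decides before each reading whether to select that bit. A sequence is \df{KL stochastic} if, whenever a computable selection rule selects infinitely many of its bits, the frequency of ones among them tends to \(1/2\).
\end{definition}

Martin-L\"of randomness implies KL randomness, which implies KL stochasticity \cite{Muchnik,Merkle}. All strategies and rules that we construct are total.

\begin{definition}[Isometry]
An \df{isometry} is a map \(\pi:\Omega\to\Omega\) of the form
\[
 \pi(\alpha)_{n+1}=\alpha_{n+1}\oplus\theta_\pi(\alpha\pre n),
\]
where \(\theta_\pi\) maps strings to bits. It is a \df{polynomial-time} isometry if \(\theta_\pi\) is computable in polynomial time.
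\end{definition}

An isometry permutes the strings of each length, so it is a bijection preserving \(\lambda\). The inverse of a polynomial-time isometry is computed bit by bit, also in polynomial time.

\begin{definition}[Mask]
A \df{mask} is a pair \((G,I)\), where \(G\) is a polynomial-time isometry and \(I\subseteq\{1,2,3\}\) has one or two elements. Its \df{size} is \(|I|\). The bit \(G(\beta)_n\) is a \df{hidden} bit of \(\beta\) if \(n\in I\), and a \df{visible} bit otherwise. We require that
\begin{itemize}
\item each hidden bit \(G(\beta)_n\) is \(\beta_n\);
\item each visible bit \(G(\beta)_n\) is either \(\beta_n\), or \(\beta_n\oplus\beta_i\) with \(i\in I\) and \(i<n\), where the expression to be used is computed in polynomial time from the earlier visible bits.
\end{itemize}
Sequences with the same visible bits form a \df{class}. Likewise, for \(n\ge3\), strings of length \(n\) with the same visible bits form a \df{class of level} \(n\). We write \(N(Z)\) for the union of the classes that meet \(Z\subseteq\Omega\).
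\end{definition}

Each class has one member for each value of the hidden bits. If \(Z\) is of level \(n\ge3\), then \(N(Z)\) is the union of the classes of level \(n\) that meet \(Z\). In particular \(\lambda(N(Z))\le2^{|I|}\lambda(Z)\).

Throughout the paper we use the constants
\[
 \gamma=2^{-10},\qquad \delta=2^{-6},\qquad \epsilon=2^{-21},\qquad \eta=\gamma/64 .
\]

\begin{definition}[Expanding system]
An \df{expanding system} is a list of masks \((G_j,I_j)\), \(j=1,\dots,k\), with \(k\le3\), whose operators \(N_j\) satisfy
\begin{equation}\label{eq:expand}
 \sum_{j=1}^k\lambda(N_j(Z))\ge(k+2\gamma)\lambda(Z)
\end{equation}
for all clopen \(Z\) with \(\lambda(Z)\le\delta\). The classes of the \(j\)-th mask are called \df{\(j\)-classes}.
\end{definition}

\begin{theorem}\label{thm:pair}
There is a universal pair of polynomial-time sequence-set betting strategies \(S^1,S^2\) such that \(S^1\) is a KL strategy with lookahead \(2\), and \(S^2\) is a comparing strategy with lookahead \(1\).
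\end{theorem}

\begin{theorem}\label{thm:lookahead}
Let \(\ell_1,\dots,\ell_k\in\bbN\cup\{\infty\}\). There is a universal family of computable sequence-set betting strategies \(S^1,\dots,S^k\) with lookaheads \(\ell_1,\dots,\ell_k\) if and only if
\begin{equation}\label{eq:cost}
 \sum_{j=1}^k\bigl(1-2^{-\ell_j}\bigr)>1 ,
\end{equation}
where \(2^{-\infty}=0\). In that case they can be taken to be polynomial-time comparing strategies.
\end{theorem}

\begin{theorem}\label{thm:stochastic}
There is a polynomial-time isometry \(H\) such that the following are equivalent for every \(\alpha\in\Omega\):
\begin{enumerate}
\item[(a)] \(\alpha\) is Martin-L\"of random;
\item[(b)] \(\alpha\) and \(H(\alpha)\) are KL random;
\item[(c)] \(\alpha\) and \(H(\alpha)\) are KL stochastic.
\end{enumerate}
\end{theorem}

\section{Proofs}

The first lemma determines the payoffs of one round. Each of the \(k\) payoffs has average 1 on the classes of its mask, yet on the enumerated sequences they add up to more than \(k\).

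\begin{lemma}\label{lem:key}
Fix an expanding system, and let \(E_1,E_2,\dots\) be clopen sets with \(\sum_s\lambda(E_s)\le\epsilon\). Put \(X_0=\emptyset\). From \(E_1,\dots,E_s\) we can compute a clopen set \(X_s\supseteq X_{s-1}\cup E_s\), a number \(m_s\ge3\), and functions \(p_{j,s}\) on the sets
\[
 V_{j,s}=N_j(X_s)\setminus N_j(X_{s-1}),\qquad j=1,\dots,k,
\]
such that:
\begin{enumerate}
\item[(a)] \(X_{s-1}\), \(X_s\) and the \(p_{j,s}\) are of level \(m_s\);
\item[(b)] \(p_{j,s}\) takes values in \(\gamma\bbZ\cap[0,4]\), and has average \(1\) on each \(j\)-class of level \(m_s\) contained in \(V_{j,s}\);
\item[(c)] for every \(\beta\in X_s\setminus X_{s-1}\),
\[
 \sum_{j:\ \beta\in V_{j,s}}p_{j,s}(\beta)\ge k+\gamma .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For clopen \(Z\) let
\[
 F(Z)=\sum_j\lambda(N_j(Z))-(k+\gamma)\lambda(Z).
\]
This function has the following three properties:
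\begin{align}
 F(Z)&\ge\gamma\lambda(Z)\quad\text{if }\lambda(Z)\le\delta,\label{eq:F-low}\\
 F(Z\cup E)&\le F(Z)+12\lambda(E),\label{eq:F-add}\\
 F(Z)+F(Z')&\ge F(Z\cup Z')+F(Z\cap Z').\label{eq:F-sub}
\end{align}
The first is \eqref{eq:expand}. The second holds because \(N_j\) preserves unions, \(\lambda(N_j(E))\le4\lambda(E)\), and \(k\le3\). The third holds because \(N_j\) preserves unions and \(N_j(Z\cap Z')\subseteq N_j(Z)\cap N_j(Z')\).

Call a clopen set \(X\) \df{stable} if \(\lambda(X)\le\delta\), and \(F(X)\le F(Z)\) for all clopen \(Z\supseteq X\) with \(\lambda(Z)\le\delta\). We construct stable sets \(X_s\) with
\begin{equation}\label{eq:invariant}
 F(X_s)\le12\sum_{i\le s}\lambda(E_i).
\end{equation}
Note that the right side is at most \(12\epsilon\le\gamma\delta/2\). The empty set is stable by \eqref{eq:F-low}.

Suppose \(X_{s-1}\) is given, and let \(W=X_{s-1}\cup E_s\). By \eqref{eq:F-low} and \eqref{eq:invariant} we have \(\lambda(X_{s-1})\le\delta/2\), so \(\lambda(W)\le\delta\). Choose \(m=m_s\ge3\) such that \(X_{s-1}\) and \(E_s\) are of level \(m\). Among the finitely many sets of level \(m\) that contain \(W\) and have measure at most \(\delta\), let \(X_s\) be one that minimizes \(F\). Then \(F(X_s)\le F(W)\), and \eqref{eq:invariant} follows from \eqref{eq:F-add}.

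To see that \(X_s\) is stable, we show by induction on \(n\ge m\) that \(F(Z)\ge F(X_s)\) for every \(Z\supseteq W\) of level \(n\) with \(\lambda(Z)\le\delta\). For \(n=m\) this is the choice of \(X_s\). Let \(Z\) be of level \(n+1\). If \(\lambda(Z)\ge\delta/2\), then
\[
 F(Z)\ge\gamma\delta/2\ge F(X_s).
\]
Otherwise, let \(Z'\) be obtained from \(Z\) by flipping bit \(n+1\). On strings of length \(n+1\) this flip commutes with every isometry, so it permutes the \(j\)-classes of level \(n+1\). Hence \(F(Z')=F(Z)\). The sets \(Z\cup Z'\) and \(Z\cap Z'\) are of level \(n\), contain \(W\), and have measure at most \(\delta\). By \eqref{eq:F-sub} and the inductive assumption, \(2F(Z)\ge2F(X_s)\).

It remains to define the payoffs. We work with strings of length \(m\). For every set \(Y\subseteq X_s\setminus X_{s-1}\) of such strings, stability of \(X_{s-1}\) gives \(F(X_{s-1}\cup Y)\ge F(X_{s-1})\), that is,
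\begin{equation}\label{eq:hall}
 \sum_j\bigl|N_j(Y)\setminus N_j(X_{s-1})\bigr|\ge(k+\gamma)|Y| .
\end{equation}
For each \(j\), give \(|C|/\gamma\) coins to each \(j\)-class \(C\subseteq V_{j,s}\). Let each string in \(X_s\setminus X_{s-1}\) demand \((k+\gamma)/\gamma\) coins, to be taken from the classes that contain it. These numbers are integers. The \(j\)-classes that have coins and meet \(Y\) are exactly those that make up \(N_j(Y)\setminus N_j(X_{s-1})\). So \eqref{eq:hall} says that the strings of any \(Y\) together have access to at least as many coins as they demand. By Hall's marriage theorem all demands can be met simultaneously, and we find such an assignment by a finite search. Each class gives its remaining coins to its first member.

Let \(p_{j,s}(x)\) be \(\gamma\) times the number of coins that \(x\) receives from its \(j\)-class. On a \(j\)-class \(C\subseteq V_{j,s}\) these values add up to \(|C|\le4\), which gives (b). The demands give (c).
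\end{proof}

\begin{lemma}\label{lem:strategies}
For every expanding system \((G_j,I_j)\), \(j=1,\dots,k\), there is a universal family of polynomial-time comparing strategies \(S^1,\dots,S^k\) in which \(S^j\) has lookahead \(|I_j|\). If \(G_j\) is the identity, then \(S^j\) is a KL strategy.
\end{lemma}

\begin{proof}
From a string \(\rho\) we can compute a sequence of disjoint, possibly empty, clopen sets \(E_1,E_2,\dots\) with
\[
 \bigcup_sE_s=\{\beta:\rho\beta\in U_{|\rho|+21}\}.
\]
Their total measure is at most \(\epsilon\). Fix a machine that on input \(\rho\) applies Lemma~\ref{lem:key} to this sequence, and for \(s=1,2,\dots\) in turn prints the full tables of \(X_s\), \(V_{j,s}\) and \(p_{j,s}\) on \(\{0,1\}^{m_s}\). Let \(n_s\) be its running time up to the completion of the \(s\)-th tables. Then \(n_1<n_2<\cdots\) and \(n_s\ge m_s\). All these objects depend on \(\rho\).

We now describe how \(S^j\) plays against \(\alpha\). A \df{round} with \df{base} \(\rho\) starts in the cell \([\rho]\), with the mask \df{closed}. The first round has the empty base. Write \(\alpha=\rho\beta\). For \(n=1,2,\dots\), step \(n\) of the round consists of the following actions.
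\begin{enumerate}
\item If the mask is closed and \(n\notin I_j\), ask for the visible bit \(G_j(\beta)_n\). If the mask is open, read \(\beta_n\). Nothing is wagered.
\item If \(n=n_s\) for some \(s\), the mask is closed, and \(\beta\in V_{j,s}\), then \df{open} the mask: read the hidden bits, wagering so that the capital is multiplied by
\begin{equation}\label{eq:factor}
 1+\eta\,(p_{j,s}(\beta)-1).
\end{equation}
\item If \(n=n_s\) for some \(s\), the mask is now open, and \(\beta\in X_s\), then end the round. The next round has base \(\rho\,(\beta\pre n)\).
\end{enumerate}

We check that these actions can be carried out. By the definition of a mask, each question is a reading or a comparison determined by the earlier answers, and only readings are needed if \(G_j\) is the identity. Each question halves the current cell, since \(G_j\) permutes the strings of each length.

If the mask is closed after action 1 of step \(n=n_s\), the strategy knows exactly the \(j\)-class \(C\) of \(\beta\pre n\). Truncation maps \(C\) bijectively onto a \(j\)-class of level \(m_s\). So the strategy knows whether \(\beta\in V_{j,s}\), and in that case \(p_{j,s}\) has average 1 on \(C\). Let \(c\) be the capital at the start of the round, and let \(q\) be the average of \(p_{j,s}\) over the members of \(C\) that agree with the hidden bits read so far. In action 2 the strategy keeps its capital equal to \(c(1+\eta(q-1))\). These bets are fair, the capital stays positive, and the result is \eqref{eq:factor}. Once the mask is open the strategy knows \(\beta\pre n\), which is enough for action 3.

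A cell reached by a question in step \(n\) is of level \(|\rho|+n\), and its time is at least \(|\rho|+n-|I_j|\). So \(S^j\) has lookahead \(|I_j|\). To find the move after \(t\) answers we replay \(O(t)\) steps. In each of them we run the machine for time \(O(t)\), invert \(G_j\) on at most four strings, and consult the tables. The capital is a product of at most \(t+1\) factors from a fixed finite set of rationals. So \(S^j\) runs in polynomial time.

Next we show that the strategies play the same rounds. Suppose they all start a round with base \(\rho\). If \(\beta\) lies in no \(X_s\), none of them ends the round. Otherwise let \(s\) be least with \(\beta\in X_s\). For each \(j\), the set \(N_j(X_s)\) contains \(\beta\) and is the disjoint union of \(V_{j,1},\dots,V_{j,s}\). So \(\beta\in V_{j,s_j}\) for exactly one \(s_j\le s\), and \(S^j\) opens its mask in step \(n_{s_j}\). Therefore all the strategies end the round in step \(n_s\).

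For such a round put \(z_j=p_{j,s_j}(\beta)-1\in[-1,3]\). Since the payoffs with \(s_j<s\) are non-negative, Lemma~\ref{lem:key}(c) gives
\begin{equation}\label{eq:profit}
 \sum_jz_j\ge\gamma .
\end{equation}
Using \(\ln(1+x)\ge x-x^2\) for \(|x|\le1/2\), we get
\[
 \sum_j\ln(1+\eta z_j)\ge\eta\gamma-27\eta^2\ge\eta\gamma/2 .
\]
Thus each completed round multiplies the product of the \(k\) capitals by at least \(e^{\eta\gamma/2}\).

If \(\alpha\) is not Martin-L\"of random, then in every round \(\beta\) lies in some \(E_s\subseteq X_s\), so every round ends. The product of the capitals at the ends of the rounds tends to infinity, and hence one of the strategies wins on \(\alpha\).
\end{proof}

We turn to the existence of expanding systems. We use the following theorem of Gabber and Galil, in the form given in \cite[Construction 8.1 and Theorem 8.2]{HLW}. For \(r\ge2\), consider the 8-regular multigraph on \((\bbZ/r\bbZ)^2\) that joins each \((x,y)\) to its images under
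\begin{equation}\label{eq:margulis}
\begin{aligned}
 g_0(x,y)&=(x+2y,\,y), & g_1(x,y)&=(x+2y+1,\,y),\\
 g_2(x,y)&=(x,\,y+2x), & g_3(x,y)&=(x,\,y+2x+1)
\end{aligned}
\end{equation}
and their inverses. Its second largest eigenvalue is at most \(5\sqrt2\). Consequently \cite[Theorem 2.4]{HLW}, if a set \(A\) contains at most half of the vertices, then at least \(\frac12(8-5\sqrt2)|A|\ge|A|/3\) edges leave \(A\).

Let \(d(A,B)\) denote the measure of the symmetric difference of \(A,B\subseteq\Omega\).

\begin{lemma}\label{lem:isometries}
There are polynomial-time isometries \(\pi_1,\pi_2,\pi_3\) such that for all clopen \(A,B\) with \(\lambda(A)\le1/8\),
\[
 \sum_{a=1}^3d(\pi_aA,B)\ge2^{-7}\bigl(\lambda(A)+\lambda(B)\bigr).
\]
\end{lemma}

\begin{proof}
Read a sequence \(x_0y_0x_1y_1\dots\) as a pair of 2-adic integers \(x=\sum_n x_n2^n\), \(y=\sum_n y_n2^n\). Each map in \eqref{eq:margulis} changes a digit by a function of the digits with smaller index, so it defines a polynomial-time isometry of \(\Omega\). A set of level \(2n\) is a subset of \((\bbZ/2^n\bbZ)^2\), so the bound on the number of edges gives
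\begin{equation}\label{eq:gg}
 \sum_{i=0}^3d(g_iC,C)\ge\lambda(C)/3
 \quad\text{for clopen \(C\) with }\lambda(C)\le1/2 .
\end{equation}

Now write a sequence as \((i,w)\), where \(i\in\bbZ/4\bbZ\) is given by the first two bits, the less significant one first. Define the isometries
\[
 \pi_1(i,w)=(i,w),\qquad \pi_2(i,w)=(i+1,w),\qquad \pi_3(i,w)=(i,g_iw).
\]
Let \(D\) be the sum in the statement, and let \(A_i=\{w:(i,w)\in A\}\). By the triangle inequality through \(B\), both \(d(\pi_2A,A)\) and \(d(\pi_3A,A)\) are at most \(D\). This means that
\[
 \sum_id(A_{i-1},A_i)\le4D,\qquad \sum_id(g_iA_i,A_i)\le4D .
\]
Let \(C\) be an \(A_i\) of largest measure, so that \(\lambda(A)\le\lambda(C)\le4\lambda(A)\le1/2\). Any two distinct indices are joined by two complementary arcs of the cycle \(\bbZ/4\bbZ\), so the first inequality gives \(d(A_i,C)\le2D\) for all \(i\). By \eqref{eq:gg},
\[
 \lambda(A)/3\le\sum_id(g_iC,C)\le\sum_i\bigl(2d(A_i,C)+d(g_iA_i,A_i)\bigr)\le20D .
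\]
Hence \(\lambda(A)\le60D\) and \(\lambda(B)\le\lambda(A)+d(A,B)\le61D\), so \(\lambda(A)+\lambda(B)\le2^7D\).
\end{proof}

\begin{lemma}\label{lem:systems}
There is an expanding system of three masks of size \(1\). There is also an expanding system of two masks, of sizes \(2\) and \(1\), in which \(G_1\) is the identity.
\end{lemma}

\begin{proof}
For a polynomial-time isometry \(\pi\) and a bit \(b\), let \(u=\pi^{-b}w\). That is, \(u=w\) if \(b=0\), and \(u=\pi^{-1}w\) if \(b=1\). Then
\begin{equation}\label{eq:compare}
 u_{n+1}=w_{n+1}\oplus\bigl(b\cdot\theta_\pi(u\pre n)\bigr).
\end{equation}
So \(u_{n+1}\) is either \(w_{n+1}\) or \(w_{n+1}\oplus b\), and \(u\pre n\) tells which, without knowledge of \(b\).

For the first system, write a sequence as \((b,w)\), where \(b\) is its first bit. With the isometries of Lemma~\ref{lem:isometries}, put
\[
 G_j(b,w)=(b,\pi_j^{-b}w),\qquad I_j=\{1\},\qquad j=1,2,3 .
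\]
These are masks by \eqref{eq:compare}, and the \(j\)-classes are the pairs \(\{(0,w),(1,\pi_jw)\}\). Let \(Z=(\{0\}\times A)\cup(\{1\}\times B)\) be clopen with \(\lambda(Z)\le\delta\). Then \(\lambda(A)+\lambda(B)=2\lambda(Z)\le1/8\), and
\begin{equation}\label{eq:union}
 \lambda(N_j(Z))=\lambda(\pi_jA\cup B)=\lambda(Z)+\tfrac12d(\pi_jA,B).
\end{equation}
By Lemma~\ref{lem:isometries}, \(\sum_j\lambda(N_j(Z))\ge(3+2^{-7})\lambda(Z)\), which implies \eqref{eq:expand}.

For the second system, write a sequence as \((a,b,w)\), where \(a\in\{1,2,3,4\}\) is given by the first two bits and \(b\) is the third bit. Let \(\pi_4\) and \(G_1\) be the identity, and put
\[
 I_1=\{1,2\},\qquad G_2(a,b,w)=(a,b,\pi_a^{-b}w),\qquad I_2=\{3\}.
\]
The pair \((G_2,I_2)\) is a mask by \eqref{eq:compare}, since \(a\) is visible in it. Let \(Z\) be clopen with \(\lambda(Z)\le\delta\), and let \(Y=N_1(Z)\). Membership in \(Y\) does not depend on \(a\), so
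\[
 Y=\{(a,0,w):w\in A\}\cup\{(a,1,w):w\in B\}
\]
for clopen \(A,B\) with \(\lambda(A)+\lambda(B)=2\lambda(Y)\le8\delta=1/8\). Computing as in \eqref{eq:union} for each \(a\), and using Lemma~\ref{lem:isometries}, we get
\[
 \lambda(N_2(Y))-\lambda(Y)=\frac18\sum_{a=1}^4d(\pi_aA,B)\ge2^{-9}\lambda(Y)\ge2\gamma\lambda(Z).
\]
On the other hand \(\lambda(N_2(Y))\le\lambda(N_2(Z))+2\lambda(Y\setminus Z)\), so
\[
 \lambda(N_2(Y))-\lambda(Y)\le\lambda(N_2(Z))+\lambda(N_1(Z))-2\lambda(Z).
\]
The two inequalities give \eqref{eq:expand}.
\end{proof}

The last lemma contains the lower bounds. It extends the argument of \cite{Pair} against a single strategy. Case (iii) also follows from \cite{LiuMeng}. We include it as a short direct proof that Theorem~\ref{thm:pair} needs comparisons.

\begin{lemma}\label{lem:negative}
A family \(S^1,\dots,S^k\) of computable sequence-set betting strategies is not universal in any of the following cases:
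\begin{enumerate}
\item[(i)] all strategies other than \(S^1\) have lookahead \(0\);
\item[(ii)] \(S^1\) and \(S^2\) have lookahead \(1\), and the others have lookahead \(0\);
\item[(iii)] all are KL strategies with a finite lookahead \(\ell\).
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose the family is universal. We first apply the usual savings trick. For \(i\ge1\), let the \(i\)-th copy of a strategy stop wagering as soon as a computable rational approximation to its capital, with error at most 1, exceeds \(4^i+1\). Replace the masses of the strategy by the sum of the masses of its copies with weights \(2^{-i}\). The new strategy is computable and has the same cells. From the moment the \(i\)-th copy stops, the new capital stays at least \(2^i\). Call a cell \df{rich} if it and all its subcells have capital at least \(k+1\). Every non-Martin-L\"of random sequence now lies in a rich cell of some strategy.

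For clopen \(X\), let \(M^j_t(X)\) be the total mass of the cells of \(S^j\) of time \(t\) that meet \(X\). It is non-increasing in \(t\). Let \(M^j(X)\) be its limit, and put \(M_t=\sum_jM^j_t\) and \(M=\sum_jM^j\). If \(S^j\) has lookahead 0, then \(M^j\) is additive on clopen sets.

We claim that for every non-empty clopen \(X\) and every \(\xi>0\), there is a finite partition of \(X\) into clopen sets \(Y_i\) with
\begin{equation}\label{eq:partition}
 \lambda(Y_i)\le\lambda(X)/2,\qquad \sum_iM(Y_i)\le M(X)+2\xi .
\end{equation}
In each case below, \(t\) is taken large enough that \(M_t(X)\le M(X)+\xi\).

In case (i), take \(t\) with \(2^{-t}\le\lambda(X)/2\), and partition \(X\) by the cells of \(S^1\) of time \(t\). Then \(\sum_iM^1(Y_i)\le M^1_t(X)\), and the other \(M^j\) are additive.

In case (ii), take an integer \(r\ge2/\xi\), and \(t\) so large that \(X\) is of level \(t+1\) and consists of at least \(4r\) strings of that length. Each cell of \(S^1\) or \(S^2\) of time \(t\) consists of two strings of length \(t+1\). Regard those cells that are contained in \(X\) as the edges of a multigraph on the strings of \(X\). All degrees are at most 2, so the components are paths and cycles. Number the edges consecutively along each component. The edges have total mass at most 2, so for some residue modulo \(r\), the edges whose numbers have that residue have total mass at most \(2/r\le\xi\). Delete these edges, and let the \(Y_i\) be the remaining components. Each has at most \(2(r-1)\) edges, hence fewer than \(2r\) vertices. A cell of \(S^1\) or \(S^2\) of time \(t\) meets at most one \(Y_i\), unless it is a deleted edge, in which case it meets at most two. So
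\[
 \sum_i\bigl(M^1(Y_i)+M^2(Y_i)\bigr)\le M^1_t(X)+M^2_t(X)+\xi ,
\]
and the other \(M^j\) are additive.

In case (iii), let \(X\) be of level \(m\). Take an integer \(r>k\ell/\xi\), and \(t\ge m+r\). A cell of time \(t\) fixes \(t\) of the first \(t+\ell\) bits, so it leaves at most \(\ell\) of the positions \(m+1,\dots,m+r\) unread. For one of these positions, the cells of time \(t\) that leave it unread have total mass at most \(k\ell/r<\xi\), summed over all strategies. Split \(X\) into halves \(Y_0,Y_1\) by the bit at this position. Only those cells can meet both halves, so \(M(Y_0)+M(Y_1)\le M_t(X)+\xi\). This proves the claim.

Call a clopen set \(X\) \df{cheap} if \(M(X)<(k+1)\lambda(X)\). This property is computably enumerable, and \(\Omega\) is cheap. By \eqref{eq:partition} with small \(\xi\), every cheap set has a cheap subset of at most half its measure. By searching, we obtain a computable sequence of cheap sets \(Z_0\supseteq Z_1\supseteq\cdots\) with \(\lambda(Z_i)\le2^{-i}\).

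This is a Martin-L\"of test, so its intersection is covered by rich cells. By compactness, finitely many rich cells cover some \(Z_i\). For all large \(t\), every point of \(Z_i\) then lies in a cell of time \(t\) with capital at least \(k+1\), and so \(M_t(Z_i)\ge(k+1)\lambda(Z_i)\). This contradicts the cheapness of \(Z_i\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
Apply Lemma~\ref{lem:strategies} to the second system of Lemma~\ref{lem:systems}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lookahead}]
A term of \eqref{eq:cost} is \(0\) if \(\ell_j=0\), is \(1/2\) if \(\ell_j=1\), and lies in \([3/4,1]\) otherwise. So if \eqref{eq:cost} fails, then either at most one \(\ell_j\) is non-zero, or exactly two are non-zero and both equal 1. Up to renumbering, these are cases (i) and (ii) of Lemma~\ref{lem:negative}.

If \eqref{eq:cost} holds, then either at least three \(\ell_j\) are non-zero, or two are non-zero and one of them is at least 2. Lemmas~\ref{lem:strategies} and~\ref{lem:systems} give universal families of polynomial-time comparing strategies with lookaheads \(1,1,1\) and \(2,1\), which cover these two cases. The remaining strategies read the bits in order and wager nothing.
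\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stochastic}]
Let \(S^1,S^2\) be the pair constructed for Theorem~\ref{thm:pair}. In the play against \(\alpha\), each position has the form \(|\rho|+n\) for exactly one step \(n\) of one round, with base \(\rho\). Writing \(\alpha=\rho\beta\), put
\[
 H(\alpha)_{|\rho|+n}=
 \begin{cases}
  G_2(\beta)_n&\text{if the mask of \(S^2\) is closed when this step begins,}\\
  \beta_n&\text{otherwise.}
 \end{cases}
\]
The base and the state of the mask are computed in polynomial time from the bits of \(\alpha\) before this position. So \(H\) is a polynomial-time isometry. Each question of \(S^1\) reads a new bit of \(\alpha\), and each question of \(S^2\) reads a new bit of \(H(\alpha)\), at a position computed from the earlier answers.

The preimage under \(H\) of a Martin-L\"of test is a Martin-L\"of test. So if \(\alpha\) is Martin-L\"of random then so is \(H(\alpha)\). Hence (a) implies (b), and (b) implies (c).

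Suppose that (a) fails, so that every round ends. Recall the average \(q\) from the proof of Lemma~\ref{lem:strategies}. When a hidden bit is read and has value \(b\), this average changes by \((-1)^bv\), where the coefficient \(v\) is known before the reading. By Lemma~\ref{lem:key}(b), \(v\) belongs to a fixed finite set of rationals. Over one round, the changes made by \(S^j\) add up to \(z_j\).

For each \(j\) and \(v\), consider the computable selection rule that asks the same questions as \(S^j\), and selects the hidden bits with coefficient \(v\). It acts on \(\alpha\) if \(j=1\), and on \(H(\alpha)\) if \(j=2\). Let \(D_{j,v}(R)\) be the number of zeros minus the number of ones that it selects in the first \(R\) rounds. By \eqref{eq:profit},
\[
 \sum_{j,v}v\,D_{j,v}(R)\ge\gamma R\qquad\text{for all }R .
\]
There are finitely many pairs \((j,v)\). So for one of them, and some \(\kappa>0\), we have \(|D_{j,v}(R)|\ge\kappa R\) for infinitely many \(R\). This rule selects infinitely many bits, but at most \(2R\) of them in the first \(R\) rounds. The frequency of ones among them therefore does not tend to \(1/2\), and (c) fails.
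\end{proof}

\end{document}
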